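\documentclass[reqno]{amsart}
\usepackage[a4paper, left=3cm, textwidth=15cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section} \numberwithin{thm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Rat}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title[The sharp rigidity threshold for $\varepsilon$-harmonic maps]{The sharp rigidity threshold for $\varepsilon$-harmonic maps between two-spheres}
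\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"orter, Lamm and Micallef proved that, for small $\ep$, an $\ep$-harmonic map $S^2\to S^2$ of degree $0$ or $\pm1$ is a constant or an isometry if its energy stays a fixed amount below $8\pi$ or $12\pi$ respectively. We show that in every degree $d$ the threshold for the $\ep$-energy is
\[
4\pi(|d|+2)+\tfrac{32\pi}{\sqrt3}(|d|+1)^{3/4}\sqrt\ep+o(\sqrt\ep).
\]
Below this level $\ep$-harmonic maps do not bubble, and for $|d|\leqslant2$ they are unique up to rotations. We also determine the sharp threshold when only the Dirichlet energy is bounded. Finally, we construct $\ep$-harmonic maps of every degree which attain both thresholds.
\end{abstract}

\maketitle

\section{Introduction}
Let $S^2\subset\R^3$ be the unit sphere. The critical points of the Dirichlet energy
\[
E(u)=\frac12\int_{S^2}|\nabla u|^2\,dA,\qquad u\colon S^2\to S^2,
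\]
are the rational maps and their complex conjugates, and they satisfy $E(u)=4\pi|\deg u|$ (see (11.5) in \cite{EL}). Because $E$ lacks compactness, harmonic maps are often produced as limits of critical points of a perturbed functional, such as the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU}. Lamm, Malchiodi and Micallef \cite{LMM1,LMM2} discovered that this procedure is selective. For $\alpha$ near $1$, the only $\alpha$-harmonic maps of degree one and low energy are rotations.

This paper concerns Lamm's fourth order approximation \cite{Lamm},
\[
E_\ep(u)=E(u)+\ep F(u),\qquad F(u)=\frac12\int_{S^2}|\Delta u|^2\,dA .
\]
Its critical points in $W^{2,2}(S^2,S^2)$ are smooth and are called $\ep$-harmonic maps. H\"orter, Lamm and Micallef \cite{HLM} proved the following for $\mu>0$ and $\ep$ small in terms of $\mu$. An $\ep$-harmonic map of degree zero with $E_\ep\leqslant8\pi-\mu$ is constant, and one of degree $\pm1$ with $E_\ep\leqslant12\pi-\mu$ is an isometry. They also found non-constant examples of degree zero with $E_\ep<8\pi+1168\pi\sqrt\ep$.

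Since then Gianocca \cite{Gia} has proved a rigidity theorem for the Ginzburg--Landau approximation. Gao and Zhu \cite{GZ} have proved rigidity for $\alpha$-harmonic diffeomorphisms and for $\alpha$-harmonic spheres of bounded energy and low Morse index. For domains of positive genus, Sharp \cite{Sharp} and Roberts \cite{Rob} determined the scale and position of the single bubble formed by $\alpha$-harmonic and $\ep$-harmonic maps of degree one with energy near $4\pi$. For $\ep$-harmonic maps from $S^2$, the bounds of \cite{HLM} are, to our knowledge, the best available. They leave open what happens at and near the levels $8\pi$ and $12\pi$, where bubbles of opposite orientations interact, and they do not cover higher degrees.

We locate the threshold up to an error $o(\sqrt\ep)$ in every degree. Set
\[
\gamma_d:=\frac{16\pi}{\sqrt3}\,(|d|+1)^{3/4}.
\]

\begin{thm}\label{thm rigid}
Let $|d|\leqslant2$ and $\theta<1$. There exists $\bar\ep>0$ with the following property. Suppose that $\ep\leqslant\bar\ep$ and that $u$ is an $\ep$-harmonic map of degree $d$ with
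\begin{equation}\label{hyp}
E(u)\leqslant4\pi(|d|+2)+\theta\gamma_d\sqrt\ep\qquad\text{or}\qquad E_\ep(u)\leqslant4\pi(|d|+2)+2\theta\gamma_d\sqrt\ep .
\end{equation}
\begin{enumerate}
\item If $d=0$, then $u$ is constant.
\item If $|d|=1$, then $u(x)=Rx$ with $R\in O(3)$.
\item If $|d|=2$, then $u=R\circ w_\ep\circ R'$ with $R,R'\in O(3)$. Here $w_\ep$ is a rotationally symmetric map which depends only on $\ep$ and, up to rotations, tends to $z\mapsto z^2$ as $\ep\to0$.
\end{enumerate}
\end{thm}

In particular the theorems of \cite{HLM} hold with $\mu=0$, and a bound on the Dirichlet energy alone suffices. Theorem \ref{thm rigid} is derived from an alternative which holds in all degrees.

\begin{thm}\label{thm alt}
Let $d\in\Z$ and let $u_k$ be $\ep_k$-harmonic maps of degree $d$, where $\ep_k\to0$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $u_k$ converges in $C^3$ to a harmonic map, which is a critical point of $f\mapsto\int_{S^2}|\nabla f|^4\,dA$ on the manifold of harmonic maps of degree $d$.
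\item[(ii)] We have
\[
\liminf_{k\to\infty}\frac{E(u_k)-4\pi(|d|+2)}{\sqrt{\ep_k}}\geqslant\gamma_d\qquad\text{and}\qquad
\liminf_{k\to\infty}\frac{E_{\ep_k}(u_k)-4\pi(|d|+2)}{\sqrt{\ep_k}}\geqslant2\gamma_d .
\]
\end{enumerate}
\end{thm}

Composing with a reflection, we assume from now on that $d\geqslant0$. The proof studies the antiholomorphic part $\Psi$ of $du$, which solves a first order system (Section \ref{sec prelim}). In Section \ref{sec bubble} we show that a holomorphic bubble must be balanced by a non-zero value of $\Psi$ in its surroundings. The balance forces the bubble to have degree one, and it determines its size. In Section \ref{sec close} we deduce that no bubbles form at the level $4\pi d$, and that at the level $4\pi(d+2)$ there are exactly $d+1$ holomorphic bubbles attached to one antiholomorphic sphere. The isoperimetric inequality then gives the sharp energy bounds (Section \ref{sec energy}). In Section \ref{sec rigid} we treat the sequences which converge and prove both theorems.

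The idea of controlling the antiholomorphic derivative by the tension field, and of using it to constrain holomorphic bubbles, is due to Topping \cite{Top1,Top2}. Our use of the isoperimetric inequality rests on the classical link between harmonic maps into $S^2$ and surfaces of constant mean curvature (see \cite{Hel}). We also use the balancing condition of \cite{LMM1,HLM}, and Lamm's conservation law and energy identity \cite{Lamm}.

The last section shows that neither constant can be improved.

\begin{thm}\label{thm sharp}
For every $d\in\Z$ there are $\ep$-harmonic maps $u_\ep$ of degree $d$ such that, as $\ep\to0$,
\begin{align*}
E(u_\ep)&=4\pi(|d|+2)+\gamma_d\sqrt\ep+o(\sqrt\ep),\\
E_\ep(u_\ep)&=4\pi(|d|+2)+2\gamma_d\sqrt\ep+o(\sqrt\ep).
\end{align*}
\end{thm}

Thus the least $\ep$-energy of a degree one critical point other than a rotation is
\[
12\pi+2^{3/4}\,\frac{32\pi}{\sqrt3}\sqrt\ep+o(\sqrt\ep).
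\]
As in \cite{LMM2,HLM}, the examples minimize the energy in a class of symmetric maps, but we impose only a reflection symmetry. Our lower bounds rely on compactness. They give no explicit value of $\bar\ep$, and we do not decide whether rigidity below $12\pi$ holds for all $\ep>0$.

\section{The antiholomorphic derivative}\label{sec prelim}
Let $(e_1,e_2)$ be a local oriented orthonormal frame. For an $\R^3$-valued one-form $\xi$ we write $\xi_i=\xi(e_i)$, and we put $u_i=du(e_i)$. Let
\[
\rho=|\nabla u|^2,\qquad J=u\cdot(u_1\times u_2),\qquad \tau=\Delta u+\rho u,
\]
so that $\tau\perp u$ is the tension field. The induced connection on $u^*TS^2$ is denoted by $D$. A map is holomorphic if $u_2=u\times u_1$. The antiholomorphic part $\Psi=\Psi(u)$ of $du$ is given by
\begin{equation}\label{def Psi}
\Psi_1=\tfrac12(u_1+u\times u_2),\qquad \Psi_2=\tfrac12(u_2-u\times u_1)=-u\times\Psi_1 .
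\end{equation}
It depends only on the conformal structure of the domain. Since $|\Psi|^2=\frac12\rho-J$, a map of degree $d$ satisfies
\begin{equation}\label{E Psi}
E(u)=4\pi d+\|\Psi\|_{L^2}^2 .
\end{equation}
From \eqref{def Psi} we get $\Psi_1\times\Psi_2=-\frac12|\Psi|^2u$ and
\begin{equation}\label{system}
\Div\Psi=2\Psi_1\times\Psi_2+\tfrac12\tau,\qquad \curl\Psi=-\tfrac12u\times\tau .
\end{equation}

A map is $\ep$-harmonic if and only if $\Delta u-\ep\Delta^2u$ is parallel to $u$. Inserting $\Delta u=\tau-\rho u$ and taking tangential parts turns this condition into
\begin{equation}\label{EL}
\ep^{-1}\tau-\operatorname{tr}D^2\tau+\rho\tau+\sum_i(\tau\cdot u_i)u_i=-2\,du(\nabla\rho).
\end{equation}
We measure concentration by the quantities
\[
\lambda:=\max\big\{1,\ \|\nabla u\|_{L^\infty},\ \|\nabla^2u\|_{L^\infty}^{1/2}\big\},\qquad m:=\ep\lambda^2 .
\]

\begin{lemma}\label{lem tau}
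Every $\ep$-harmonic map satisfies
\begin{equation}\label{tau est}
\|\tau\|_{L^1}\leqslant8mE(u),\qquad\|\tau\|_{L^\infty}\leqslant4m\lambda^2,\qquad\|D\tau\|_{L^2}^2\leqslant32m\lambda^4E(u)
\end{equation}
and
\begin{equation}\label{balance}
\int_{S^2}x\,|\Delta u|^2\,dA=0 .
\end{equation}
\end{lemma}

\begin{proof}
The right hand side of \eqref{EL} has norm at most $4\lambda^2\rho$. By Kato's inequality, $\ep^{-1}|\tau|-\Delta|\tau|\leqslant4\lambda^2\rho$ weakly. Integration gives the first estimate and the maximum principle gives the second. The third follows by testing \eqref{EL} with $\tau$.

Identity \eqref{balance} is contained in Lemma 3.1 of \cite{HLM}. Indeed, if $M_t$ is the group of dilations with axis $r\in S^2$, then $E(u\circ M_t)$ is constant and
\begin{equation}\label{F dil}
F(u\circ M_t)=\frac12\int_{S^2}(\cosh t-x\cdot r\sinh t)^2|\Delta u|^2\,dA .
\end{equation}
We differentiate at $t=0$.
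\end{proof}

From here to the end of Section \ref{sec energy}, $(u_k)$ is a sequence of $\ep_k$-harmonic maps of degree $d\geqslant0$ with
\begin{equation}\label{standing}
\ep_k\to0,\qquad\limsup_{k\to\infty}E(u_k)\leqslant4\pi(d+2).
\end{equation}
We pass to subsequences freely and usually omit the index $k$. Constants $c,C>0$ do not depend on $k$.

Given points $x_k\in S^2$, let $\varphi_k\colon\R^2\to S^2\setminus\{-x_k\}$ be an orientation preserving inverse stereographic projection such that $\varphi_k(0)=x_k$ and $d\varphi_k(0)$ is an isometry. We set
\[
\Phi_k(y)=\varphi_k(y/\lambda),\qquad U_k=u\circ\Phi_k,\qquad T_k=\lambda^{-2}\tau\circ\Phi_k .
\]
When $\lambda\to\infty$, a limit $U$ of the maps $U_k$ is called a \emph{blow-up} at $(x_k)$, and we write $\rho_U=|\nabla U|^2$.

\begin{lemma}\label{lem blow}
We have $m\to0$. If $\lambda$ is bounded, a subsequence of $(u_k)$ converges in $C^3$ to a holomorphic map. If $\lambda\to\infty$, then for any points $x_k$ a subsequence of $(U_k)$ converges in $C^3_{loc}$ to a harmonic map $U\colon\R^2\to S^2$ of finite energy, and
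\begin{equation}\label{def T}
T_k/m\rightharpoonup T:=-2\,dU(\nabla\rho_U)\qquad\text{weakly-$*$ in }L^\infty .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the metric of the domain by $\lambda^2$. Then $u$ becomes $m$-harmonic, its first and second derivatives are bounded by $1$, and its tension field is bounded by $\min\{4m,2\}$. By \eqref{EL}, the connection Laplacian of the tension field is bounded independently of $m$. Interior estimates now bound the tension field in $C^{1,1/2}$, and hence the map in $C^{3,1/2}$, uniformly on unit balls. This gives the compactness statements. If $m\to0$, the rescaled tension field tends to zero in $C^1_{loc}$. The limits are then harmonic, and \eqref{def T} follows by passing to the limit in \eqref{EL} in the sense of distributions.

Suppose that $m\geqslant c$ along a subsequence. Then $\lambda\to\infty$, and we blow up at points where $\lambda$ is attained. The limit $U$ is non-constant, has $\nabla U\in L^2(\R^2)$, and has bounded derivatives up to order three. With $\mu=\lim1/m\in[0,\infty)$ it solves
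\[
\Delta^2U-\mu\Delta U=\big(\mu|\nabla U|^2-4\nabla U\cdot\nabla\Delta U-2|\nabla^2U|^2-|\Delta U|^2\big)U .
\]
So $U$ is smooth and $|\Delta^2U|\leqslant C(|\nabla U|+|\nabla^2U|)$. Interior $L^2$ estimates and interpolation give $\|\nabla^2U\|_{L^2(B_1(y))}\leqslant C\|\nabla U\|_{L^2(B_2(y))}$ for all $y$, and therefore $\nabla^2U\in L^2(\R^2)$.

Test the equation with the tangent field $dU(\zeta)$, where $\zeta(y)=\chi(y/R)y$ and $\chi\in C_c^\infty(B_2)$ equals one on $B_1$. After integrating by parts we find
\[
\int_{B_R}|\Delta U|^2\leqslant C\int_{B_{2R}\setminus B_R}\big(|\nabla U|^2+|\nabla^2U|^2\big)\qquad(R\geqslant1).
\]
Hence $\Delta U=0$ and $U$ is constant, a contradiction.
\end{proof}

We use the energy identity of Lamm (Theorem 1.1 in \cite{Lamm}; see also \cite{BR}) together with the additivity of the degree (Theorem 2 in \cite{DK}), in the following form. Suppose that $\ep_k\to0$ and that $u_k\colon S^2\to S^2$ are $\ep_k$-harmonic maps of degree $d$ with bounded $\ep_k$-energy. Then, along a subsequence, there are finitely many harmonic maps $\omega^i\colon S^2\to S^2$ and M\"obius transformations $M^i_k$ such that
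\begin{equation}\label{energy id}
u_k\circ M_k^i\rightharpoonup\omega^i\ \text{ in }W^{1,2},\qquad E_{\ep_k}(u_k)\to\sum_iE(\omega^i),\qquad d=\sum_i\deg\omega^i .
\end{equation}

\begin{prop}\label{prop cases}
Along a subsequence one of the following holds.
\begin{enumerate}
\item[(A)] $\|\Psi\|_{L^2}\to0$.
\item[(B)] $\lambda\to\infty$, and there are antiholomorphic maps $v=v_k$ of degree $-1$ with $\|\Psi-dv\|_{L^2}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{tau est}, $\|\Delta u\|_{L^1}\leqslant C$. Hence $\ep F(u)\leqslant Cm\to0$ and \eqref{energy id} applies. By \eqref{E Psi}, $\|\Psi\|_{L^2}^2\to8\pi d_-$, where $d_-$ is the sum of $|\deg\omega^i|$ over the maps $\omega^i$ of negative degree. By \eqref{standing}, $d_-\leqslant1$, and $d_-=0$ is case (A).

Otherwise some $\omega=\omega^i$ has degree $-1$. The forms $\Psi(u_k\circ M^i_k)$ converge weakly in $L^2$ to $\Psi(\omega)=d\omega$. Their squared norms tend to $8\pi=\|d\omega\|_{L^2}^2$, so the convergence is strong. Take $v_k=\omega\circ(M^i_k)^{-1}$. Finally $\lambda\to\infty$ by Lemma \ref{lem blow}, because $\Psi$ vanishes for holomorphic maps.
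\end{proof}

\section{Holomorphic bubbles}\label{sec bubble}
The following identity characterizes the bubbles of degree one.

\begin{lemma}\label{lem identity}
Let $U\colon\R^2\to S^2$ be a non-constant holomorphic map of finite energy, and let $p=U(\infty)$. Let $q$ be the rational function representing $U$ in a stereographic coordinate which sends $p$ to $\infty$. Then
\[
\int_{\R^2}\rho_U^2\,(1+2\,U\cdot p)=\frac{64}3\int_{\R^2}\frac{|q''|^2}{(1+|q|^2)^3}.
\]
In particular, the left hand side vanishes only if $U$ has degree one.
\end{lemma}

\begin{proof}
We have
\[
\rho_U=\frac{8|q'|^2}{(1+|q|^2)^2},\qquad1+2\,U\cdot p=\frac{3|q|^2-1}{1+|q|^2},\qquad\Delta\frac1{(1+|q|^2)^3}=\frac{12|q'|^2(3|q|^2-1)}{(1+|q|^2)^5}.
\]
So the left hand side equals $\frac{16}3\int|q'|^2\Delta(1+|q|^2)^{-3}$. Integrate by parts twice and use $\Delta|q'|^2=4|q''|^2$. On a circle of radius $s$, the boundary terms are $O(s^{4j-2})$ around a finite pole of order $j$, and $O(s^{-4j-2})$ around a pole of order $j$ at infinity. They vanish in the limit.
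\end{proof}

\begin{prop}\label{prop bubble}
Suppose that $\lambda\to\infty$, and let $U$ be a non-constant blow-up. Assume that the forms $m^{-1}\Phi_k^*\Psi$ converge weakly-$*$ in $L^\infty_{loc}$ to a form $\psi$, and that there is a constant form $\Theta$ with
\begin{equation}\label{growth}
\int_{B_R}|\psi-\Theta|\leqslant CR\qquad\text{for all }R\geqslant1 .
\end{equation}
Then $U$ is holomorphic of degree one. Moreover, with $p=U(\infty)$ and $L=\max|\nabla U|/\sqrt2$,
\begin{equation}\label{size}
|\Theta_1|=\frac{L^3}3,\qquad\int_{\R^2}T\cdot p=\int_{\R^2}\rho_U^2=\frac{16\pi}3L^2 .
\end{equation}
In particular $\Theta\neq0$.
\end{prop}

\begin{proof}
Since $m\to0$, we have $\Psi(U)=0$. So $U$ is rational, and $T=O(|y|^{-7})$ at infinity. In the limit, \eqref{def Psi}, \eqref{system} and \eqref{def T} give
\[
\psi_1\perp U,\qquad\psi_2=-U\times\psi_1,\qquad\Div\psi=\tfrac12T,\qquad\curl\psi=-\tfrac12U\times T .
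\]
The quadratic term has disappeared because it carries a factor $m$. The Newtonian potential provides a bounded solution $\psi'=O(|y|^{-1})$ of the last two equations. The components of $\psi-\Theta-\psi'$ are harmonic, so they vanish by \eqref{growth} and the mean value property. Thus $\psi$ is smooth and tends to $\Theta$ at infinity. It follows that $\Theta_1\perp p$ and $\Theta_2=-p\times\Theta_1$.

Let $V$ be a holomorphic section of $U^*TS^2$, that is, $D_2V=U\times D_1V$. Then $\langle\psi,dV\rangle=0$ pointwise. If in addition $V=O(|y|^{-1})$, the divergence theorem yields
\begin{equation}\label{flux}
\int_{\R^2}T\cdot V=2\lim_{R\to\infty}\int_{\p B_R}V\cdot\Theta(\nu),
\end{equation}
where $\nu$ is the outer normal. We apply this to the three holomorphic sections
\[
V^1=y_1U_1+y_2U_2,\qquad V^2=p-(p\cdot U)U,\qquad V^3=U\times V^1=y_1U_2-y_2U_1 .
\]
Using $U_i\cdot U_j=\frac12\rho_U\delta_{ij}$ and $\Delta U=-\rho_UU$, and integrating by parts, we find
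\[
\int T\cdot V^1=\int\rho_U^2,\qquad\int T\cdot V^2=\int T\cdot p=-2\int\rho_U^2\,U\cdot p,\qquad\int T\cdot V^3=0 .
\]

Identify $\R^2$ and $p^\perp$ isometrically with $\C$, so that $p\times{}$ becomes multiplication by $i$. Then $U=p+\alpha/y+O(|y|^{-2})$ for some $\alpha\in\C$, and $\Theta(\nu)=\Theta_1\bar\nu$. Up to terms $O(|y|^{-2})$, both $V^1$ and $V^2$ equal $-\alpha/y$, while $V^3$ equals $-i\alpha/y$. Hence \eqref{flux} gives
\[
\int\rho_U^2=-2\int\rho_U^2\,U\cdot p=-4\pi\re(\alpha\overline{\Theta_1}),\qquad\im(\alpha\overline{\Theta_1})=0 .
\]
By Lemma \ref{lem identity}, $q$ is affine, and $|q'|=L/2$. For such a map $\int\rho_U^2=\frac{16\pi}3L^2$ and $|\alpha|=4/L$. Therefore $\frac{16\pi}3L^2=\frac{16\pi}L|\Theta_1|$, which proves \eqref{size}.
\end{proof}

\section{Closeness to the M\"obius group}\label{sec close}
Our next aim is to verify the hypothesis of Proposition \ref{prop bubble}. There are no harmonic one-forms on $S^2$, so the Green's function gives
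\begin{equation}\label{green}
|\xi|\leqslant C\,I\big(|\Div\xi|+|\curl\xi|\big),\qquad\text{where } If(x):=\int_{S^2}\frac{f(x')}{|x-x'|}\,dA(x'),
\end{equation}
for every smooth one-form $\xi$. For $f\geqslant0$ and any geodesic ball $B_s$ we have the elementary bounds
\begin{equation}\label{riesz}
\|If\|_{L^\infty}\leqslant C\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2},\qquad\int_{B_s}If\,dA\leqslant Cs\|f\|_{L^1}.
\end{equation}

In case (B) let $h=|\nabla v|/\sqrt2$ be the conformal factor of $v$, and let $b=\min h$. In case (A) put $h\equiv1$ and $b=1$. In both cases there is $r=r_k\in S^2$ with
\[
h(x)=(\cosh t-x\cdot r\sinh t)^{-1},\qquad b=e^{-t},\quad t\geqslant0 .
\]
If $g$ is the standard metric, then $\hat g=h^2g$ is again a round metric of curvature one. We record that
\begin{equation}\label{h bounds}
b\leqslant h\leqslant b^{-1},\qquad|\nabla h^{-1}|\leqslant b^{-1},\qquad|\nabla\log h|\leqslant b^{-1},\qquad h\leqslant4b\ \text{ on }\{x\cdot r\leqslant\tfrac12\}.
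\end{equation}
Define a one-form $\Xi$ by
\[
\Div\Xi=\tfrac12\tau-\bar\tau h^2,\qquad\curl\Xi=-\tfrac12u\times\tau,\qquad\text{where }\bar\tau:=\frac1{8\pi}\int_{S^2}\tau\,dA=O(m).
\]
This is possible because both right hand sides have integral zero.

\begin{lemma}\label{lem compare}
For every geodesic ball $B_s$ of the standard metric,
\begin{equation}\label{Xi}
\int_{B_s}|\Xi|\,dA\leqslant Cms,\qquad\text{and}\qquad|\Xi|\leqslant C\frac{m\lambda}b\,h\ \text{ on }S^2 .
\end{equation}
In case (A) we have $|\Psi-\Xi|\leqslant o(m\lambda)+Cm$, and in case (B) we have
\begin{equation}\label{compare}
|\Psi-dv-\Xi|\leqslant o(1)\Big(1+\frac{m\lambda}b\Big)h,
\end{equation}
both uniformly on $S^2$.
\end{lemma}

\begin{proof}
The first bound in \eqref{Xi} follows from \eqref{tau est}, \eqref{green} and \eqref{riesz}. For the rest of the proof, all norms and operators refer to $\hat g$. This divides the pointwise norm of a one-form by $h$, and its divergence and curl by $h^2$. The divergence and curl of $\Xi$ are now bounded by $Cm$ in $L^1$ and by $Cm\lambda^2b^{-2}$ in $L^\infty$. Hence $\|\Xi\|_{L^\infty}\leqslant Cm\lambda/b$, which is the second bound in \eqref{Xi}.

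In case (B) put $\xi=\Psi-dv$, so that $\|\xi\|_{L^2}\to0$. The form $dv$ solves \eqref{system} with $\tau=0$. So $\xi-\Xi$ is closed, and $|\Div(\xi-\Xi)|\leqslant C(|\xi|+|\xi|^2+m)$. By \eqref{green} and \eqref{riesz},
\[
\|\xi-\Xi\|_{L^\infty}\leqslant C\big(\|\xi\|_{L^2}^{1/2}\|\xi\|_{L^\infty}^{1/2}+\|\xi\|_{L^2}\|\xi\|_{L^\infty}+m\big)\leqslant o(1)\big(1+\|\xi\|_{L^\infty}\big).
\]
We estimate $\|\xi\|_{L^\infty}\leqslant\|\xi-\Xi\|_{L^\infty}+Cm\lambda/b$ and absorb the first term to obtain \eqref{compare}. In case (A) the same argument with $\xi=\Psi$ has no linear term. It gives $\|\Psi-\Xi\|_{L^\infty}\leqslant o(1)\|\Psi\|_{L^\infty}+Cm$, and we conclude in the same way.
\end{proof}

\begin{prop}\label{prop A}
In case (A), $\lambda$ is bounded.
\end{prop}

\begin{proof}
Otherwise we blow up at points where $\lambda$ is attained and obtain a non-constant limit. Rescaling divides the norm of a one-form by $\lambda$. So by Lemma \ref{lem compare} the forms $m^{-1}\Phi_k^*\Psi$ are bounded, and any weak-$*$ limit satisfies \eqref{growth} with $\Theta=0$. This contradicts Proposition \ref{prop bubble}.
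\end{proof}

For the remainder of this section and throughout the next one we assume (B).

\begin{lemma}\label{lem scales}
We have $b^{-1}\leqslant C\lambda$ and $m\lambda\leqslant Cb$. Consequently, uniformly on $S^2$,
\begin{equation}\label{compare2}
|\Psi|\leqslant Ch,\qquad|\Psi-dv|\leqslant|\Xi|+o(1)h,\qquad|u-v|\leqslant C\frac{|\Xi|}h+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The set $\{h\geqslant1/(2b)\}$ contains a hemisphere of $\hat g$, and $|\Psi|\leqslant\lambda$. If $\lambda b\to0$, this would give $\|\Psi-dv\|_{L^2}^2\geqslant4\pi-o(1)$, contrary to (B). Hence $b^{-1}\leqslant C\lambda$.

Since a non-constant blow-up exists, $F(u)\geqslant c\lambda^2$. Let $K=\{x\cdot r\leqslant\frac12\}$. By \eqref{balance},
\[
\int_K|\Delta u|^2\,dA\geqslant\frac13\int_{S^2}|\Delta u|^2\,dA\geqslant c\lambda^2 .
\]
As $\|\Delta u\|_{L^1}\leqslant C$, there are points $x_k\in K$ with $|\Delta u(x_k)|\geqslant c\lambda^2$. The blow-up at these points is non-constant. By \eqref{h bounds}, $h\leqslant5b$ on $\Phi_k(B_R)$ for fixed $R$ and large $k$. Suppose that $m\lambda/b\to\infty$. Then Lemma \ref{lem compare} gives $|\Xi|\leqslant Cm\lambda$ and $|\Psi-\Xi|=o(m\lambda)$ on $\Phi_k(B_R)$. So \eqref{growth} holds with $\Theta=0$, which contradicts Proposition \ref{prop bubble}. Hence $m\lambda\leqslant Cb$.

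The first two bounds in \eqref{compare2} now follow from Lemma \ref{lem compare}. Finally, the identities $\Psi_1\times\Psi_2=-\frac12|\Psi|^2u$ and $v_1\times v_2=-h^2v$ imply $|u-v|\leqslant C|\Psi-dv|/h$, which gives the third.
\end{proof}

\begin{prop}\label{prop structure}
Let $n=d+1$. Along a subsequence there are points $x^1_k,\dots,x^n_k$, with $\lambda\dist(x^i_k,x^j_k)\to\infty$ for $i\neq j$, which have the following properties.
\begin{enumerate}
\item The blow-up $U^j$ at $(x^j_k)$ is holomorphic of degree one, and $v\circ\Phi^j_k\to U^j(\infty)$ locally uniformly.
\item The numbers $\Lambda_j:=\lambda\max|\nabla U^j|/\sqrt2$ satisfy $\ep\Lambda_j^3=(3+o(1))\,h(x^j_k)$.
\item On $\Omega_R:=S^2\setminus\bigcup_j\Phi^j_k(B_R)$ we have
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\Big(\sup_{\Omega_R}|u-v|+\lambda^{-2}\sup_{\Omega_R\cap\{x\cdot r\leqslant0\}}|\Delta u|\Big)=0 .
\]
\end{enumerate}
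\end{prop}

\begin{proof}
Consider any points $x_k$ with blow-up $U$, and assume that $h(x_k)/(m\lambda)\to a$. By Lemma \ref{lem scales}, $a\in(0,\infty]$.

Suppose first that $a=\infty$. Since $|\nabla\log h|\leqslant C\lambda$, we have $h\geqslant ch(x_k)$ on $\Phi_k(B_1)$. By \eqref{Xi} and \eqref{compare2}, $(u-v)\circ\Phi_k\to0$ in $L^1(B_1)$. These maps are uniformly Lipschitz, so $|u-v|(x_k)\to0$.

Suppose next that $a<\infty$, so that $h(x_k)\leqslant Cb$. The bound on $\nabla h^{-1}$ shows that $h=(1+o(1))h(x_k)$ on each $\Phi_k(B_R)$. There we also have $|\nabla^2v|\leqslant C(h^2+|\nabla h|)\leqslant Ch$. Thus $v\circ\Phi_k$ tends to a constant $p$, and $m^{-1}\Phi_k^*dv$ tends to a constant form $\Theta$ with $|\Theta_1|=a$. By \eqref{Xi} and \eqref{compare2}, the forms $m^{-1}\Phi^*_k\Psi$ are locally bounded and their weak-$*$ limit satisfies \eqref{growth}. The same estimates give $\int_{B_R}|U-p|\leqslant CR$, so $U(\infty)=p$. If $U$ is constant, then again $|u-v|(x_k)\to0$. If not, we call $(x_k)$ a bubble sequence. In that case Proposition \ref{prop bubble} gives (1) and (2) for $(x_k)$, since $m\lambda=\ep\lambda^3$.

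Now select bubble sequences one after another, passing to a subsequence each time and requiring $\lambda\dist(x^i_k,x^j_k)\to\infty$ for $i\neq j$. Each of them carries energy $4\pi$, so the process stops after some number $N\geqslant0$ of steps. By maximality and the discussion above,
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\,\sup_{\Omega_R}|u-v|=0 .
\]
On $\Phi^j_k(B_R)$ the map $v$ is almost constant and $u$ is close to the rescaled bubble $U^j$. So for large $k$, $u$ is homotopic to the map obtained from $v$ by inserting $N$ spheres of degree one. Hence $d=N-1$, that is, $N=n$.

In particular $N\geqslant1$, and so $b\leqslant h(x^1_k)\leqslant Cm\lambda$. By \eqref{h bounds}, every sequence in $\{x\cdot r\leqslant0\}$ therefore has $a<\infty$. By maximality its blow-up is constant if $\lambda\dist(x_k,x_k^j)\to\infty$ for all $j$. This proves the remaining part of (3).
\end{proof}

\section{Sharp bounds on the energy}\label{sec energy}
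We continue to assume (B). We will use the isoperimetric inequality in the form given by Wente \cite{Wente}: every smooth map $X\colon S^2\to\R^3$ satisfies
\begin{equation}\label{isop}
6\sqrt\pi\,|\Vol(X)|\leqslant E(X)^{3/2},\qquad\text{where }\Vol(X)=\frac13\int_{S^2}X\cdot(X_1\times X_2)\,dA .
\end{equation}

\begin{lemma}\label{lem isop}
We have $\displaystyle E(u)\geqslant4\pi(d+2)+\int_{S^2}\tau\cdot v\,dA-o(m)$.
\end{lemma}

\begin{proof}
Let $\Psi=dX+\eta$ be the Hodge decomposition, with $\eta$ coexact and $\int Xh^2\,dA=0$. Note that $\int vh^2\,dA=0$ as well. With respect to $\hat g$, the form $\Psi-dv$ is bounded by \eqref{compare2} and tends to zero in $L^2$, hence also in $L^4$. The Hodge projection is bounded on $L^4$, so Sobolev's embedding gives
\begin{equation}\label{X-v}
\|X-v\|_{L^\infty}+\|dX-dv\|_{L^2}\to0 .
\end{equation}
The Euler--Lagrange equation implies the conservation law
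\[
u\times\tau=\ep\,u\times\Delta^2u=\ep\Div Z,\qquad Z:=u\times d\Delta u-du\times\Delta u .
\]
Since $\curl\eta=-\frac12u\times\tau$ and $|Z|\leqslant|D\tau|+C\lambda^2|\nabla u|$, we obtain from \eqref{tau est} that
\begin{equation}\label{eta}
\|\eta\|_{L^2}\leqslant\tfrac\ep2\|Z\|_{L^2}\leqslant Cm .
\end{equation}
By \eqref{X-v} and \eqref{eta},
\[
\int_{S^2}X\cdot(\Psi_1\times\Psi_2)\,dA=3\Vol(X)+\int_{S^2}v\cdot(v_1\times\eta_2+\eta_1\times v_2)\,dA+o(m).
\]
As $v$ is antiholomorphic, the last integrand equals $-\langle dv,\eta\rangle$, whose integral is zero. Testing the first equation in \eqref{system} with $X$ and using $\|\tau\|_{L^1}\leqslant Cm$, we therefore get
\[
-2E(X)=6\Vol(X)+\frac12\int_{S^2}\tau\cdot v\,dA+o(m).
\]
Since $E(X)\to4\pi$, inequality \eqref{isop} yields
\[
\frac12\int_{S^2}\tau\cdot v\,dA+o(m)\leqslant\frac{E(X)^{3/2}}{\sqrt\pi}-2E(X)=(1+o(1))\big(E(X)-4\pi\big).
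\]
The left hand side is $O(m)$, so $2E(X)\geqslant8\pi+\int\tau\cdot v\,dA-o(m)$. The claim follows from \eqref{E Psi} and $\|\Psi\|_{L^2}^2\geqslant2E(X)$.
\end{proof}

We introduce
\begin{equation}\label{def Q}
Q:=n^{3/4}\sqrt{3/\ep},\qquad\text{so that}\qquad\frac{16\pi}3\ep Q=\gamma_d\sqrt\ep .
\end{equation}

\begin{prop}\label{prop lower}
In case (B), along the subsequence of Proposition \ref{prop structure},
\begin{align}
E(u)&\geqslant4\pi(d+2)+(\gamma_d-o(1))\sqrt\ep,\label{low1}\\
E_\ep(u)&\geqslant4\pi(d+2)+(2\gamma_d-o(1))\sqrt\ep.\label{low2}
\end{align}
If equality holds in \eqref{low2} up to $o(\sqrt\ep)$, then the same is true in \eqref{low1}.
\end{prop}

\begin{proof}
Let $S=\sum_j\Lambda_j^2$, which is comparable to $\lambda^2$. By Proposition \ref{prop structure}(2) and $h\geqslant b$, we have $S\geqslant(1-o(1))\,n(3b/\ep)^{2/3}$. Equivalently,
\begin{equation}\label{S1}
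S^3b^{-2}\geqslant(1-o(1))Q^4 .
\end{equation}

We first evaluate the integral in Lemma \ref{lem isop}. On $\Omega_R$ we write $\tau\cdot v=\tau\cdot(v-u)$ and use $\|\tau\|_{L^1}\leqslant Cm$ together with Proposition \ref{prop structure}(3). On the discs $\Phi_k^j(B_R)$ we use \eqref{def T} and \eqref{size}. Letting $k\to\infty$ and then $R\to\infty$, we find $\int\tau\cdot v\,dA=\frac{16\pi}3\ep S+o(m)$. Hence
\begin{equation}\label{S2}
E(u)-4\pi(d+2)\geqslant(1-o(1))\frac{16\pi}3\ep S .
\end{equation}

Next we claim that
\begin{equation}\label{Psi4}
\int_{S^2}(x\cdot r)_+|\Psi|^4\,dA\geqslant\frac{16\pi}3b^{-2}-o(\lambda^2).
\end{equation}
This is trivial if $b\geqslant c$, so we may assume that $b\to0$. With respect to the measures $h^2dA$, which have mass $4\pi$, we then have $x\cdot r\to1$ and $|\Psi|/h\to\sqrt2$ in measure. Since $bh\leqslant1$,
\[
b^2\int_{S^2}(x\cdot r)_+|\Psi|^4\,dA\geqslant4b^2\int_{S^2}h^4\,dA-o(1)=\frac{16\pi}3(1+b^2+b^4)-o(1).
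\]
As $b^{-1}\leqslant C\lambda$, this proves \eqref{Psi4}.

Pointwise we have $|\Delta u|^2\geqslant\rho^2\geqslant|\Psi|^4+|du-\Psi|^4$. The holomorphic bubbles contribute at least $\frac{16\pi}3S-o(\lambda^2)$ to the integral of the last term. Therefore
\begin{equation}\label{S3}
F(u)\geqslant(1-o(1))\frac{8\pi}3\big(S+b^{-2}\big).
\end{equation}
On the other hand, \eqref{balance}, Proposition \ref{prop structure}(3) and $\|\Delta u\|_{L^1}\leqslant C$ give
\[
\int_{S^2}(x\cdot r)_+|\Delta u|^2\,dA\leqslant\int_{\{x\cdot r\leqslant0\}}|\Delta u|^2\,dA\leqslant\frac{16\pi}3S+o(\lambda^2).
\]
Comparing with \eqref{Psi4}, we see that $b^{-2}\leqslant(1+o(1))S$. By \eqref{S1} this implies $S\geqslant(1-o(1))Q$, and \eqref{low1} follows from \eqref{S2}.

Finally we combine \eqref{S2} and \eqref{S3}, and apply the inequality of arithmetic and geometric means:
\[
E_\ep(u)-4\pi(d+2)\geqslant(1-o(1))\frac{8\pi}3\ep\big(3S+b^{-2}\big)\geqslant(1-o(1))\frac{32\pi}3\ep\big(S^3b^{-2}\big)^{1/4}.
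\]
With \eqref{S1} this gives \eqref{low2}. Equality up to $o(\sqrt\ep)$ forces $S/Q\to1$ and $b^{-2}/Q\to1$. In that case \eqref{S3} gives $\ep F(u)\geqslant(\gamma_d-o(1))\sqrt\ep$, and the last assertion follows from $E=E_\ep-\ep F$.
\end{proof}

\begin{rmk}
In the case of equality the proof also gives $h(x^j_k)/b\to1$ and $\Lambda_j^2/Q\to1/n$. So the $d+1$ holomorphic bubbles have asymptotically equal size, and they all approach the point opposite to the antiholomorphic bubble.
\end{rmk}

\section{Rigidity in degree at most two}\label{sec rigid}
Let $\Rat_d$ be the manifold of holomorphic maps of degree $d$. It has real dimension $4d+2$, and on it $F(f)=\frac12\int|\nabla f|^4\,dA$. The group $\Gamma=SO(3)\times SO(3)$ acts on maps by rotating domain and target, and it preserves $E$ and $F$.

For a section $V$ of $u^*TS^2$ let $\bar\p_uV$ be the antiholomorphic part of $DV$, defined as in \eqref{def Psi}. By \eqref{E Psi},
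\begin{equation}\label{dE}
dE_u(V)=2\int_{S^2}\langle\Psi,\bar\p_uV\rangle\,dA,\qquad d^2E_f(V,V)=2\|\bar\p_fV\|^2_{L^2}\quad\text{for }f\in\Rat_d .
\end{equation}
Fix $f\in\Rat_d$. The line bundle $f^*TS^2$ has degree $2d\geqslant0$. So $\bar\p_f\colon W^{2,2}\to W^{1,2}$ is surjective, and its kernel has real dimension $4d+2$ and equals $T_f\Rat_d$.

For $u$ near $f$ in $W^{2,2}$, identify $u^*TS^2$ with $f^*TS^2$ by parallel transport along shortest geodesics. Then $\bar\p_u$ is a smooth family of surjective operators. Its kernel therefore has a basis $W_1(u),\dots,W_{4d+2}(u)\in W^{2,2}$ depending smoothly on $u$. We define
\[
\mathcal G(u):=\Big(\int_{S^2}\Delta u\cdot\Delta W_i(u)\,dA\Big)_{i=1}^{4d+2}.
\]
This is a smooth map near $f$, and it does not depend on $\ep$. By \eqref{dE}, $\mathcal G$ vanishes at every $\ep$-harmonic map in its domain. On $\Rat_d$ it represents the differential of $F|_{\Rat_d}$.

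\begin{proof}[Proof of Theorem \ref{thm alt}]
We may assume that $E(u_k)$ has a limit in $[0,\infty]$. If the limit exceeds $4\pi(d+2)$, then (ii) holds. Otherwise Proposition \ref{prop cases} applies. In case (B), Proposition \ref{prop lower} gives (ii). In case (A), Proposition \ref{prop A} and Lemma \ref{lem blow} show that a subsequence converges in $C^3$ to some $f\in\Rat_d$. Since $\mathcal G(f)=\lim\mathcal G(u_k)=0$, we obtain (i).
\end{proof}

\begin{lemma}\label{lem crit}
For $d=0,1,2$ the critical set of $F|_{\Rat_d}$ is the $\Gamma$-orbit of $z\mapsto z^d$. The kernel of the Hessian at a critical point is the tangent space of this orbit.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For $d=1$, $F$ descends to the hyperbolic space $SO(3)\backslash PSL(2,\C)$. By \eqref{F dil} it equals $\frac{8\pi}3(1+2\cosh2t)$ there, where $t$ is the distance from the class of the identity. This function has a single critical point, which is non-degenerate.

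Let $d=2$. The map $(M,N)\mapsto M\circ z^2\circ N$ is a surjective submersion $PSL(2,\C)^2\to\Rat_2$ with two-dimensional fibres. We may keep the map $w=z^2$ fixed and let $N$ and $M$ vary the round metrics $4H^{-2}|dz|^2$ and $4G^{-2}|dw|^2$ on domain and target instead. The passage from $(M,N)$ to this pair of metrics is a submersion whose fibres are the six-dimensional orbits of $\Gamma$. The metrics are parametrized by $\beta,\zeta\in\C$, $\sigma\in\R$ and $t>0$ through
\[
H(z)=\sqrt{1+|\beta|^2}\,\big(e^\sigma+e^{-\sigma}|z|^2\big)-2\re(\bar\beta z),\qquad G(w)=t\big(1+|w/t-\zeta|^2\big).
\]
In these parameters
\[
F=128\int_\C|z|^4H(z)^2G(z^2)^{-4}\,dA_\C(z).
\]
The part of $H^2$ which is odd in $z$ integrates to zero. So $F$ is the sum of its value $F_0$ at $\beta=0$ and a positive definite quadratic form in $\beta$, whose coefficients depend on $(\sigma,t,\zeta)$. Substituting $z^2=t(\zeta+y)$ gives
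\[
F_0=64\big(sP_1(\zeta)+2P_2(\zeta)+s^{-1}P_3(\zeta)\big),\qquad s=\frac{e^{2\sigma}}t,\qquad P_j(\zeta)=\int_\C\frac{|\zeta+y|^j}{(1+|y|^2)^4}\,dA_\C(y).
\]
Each $P_j$ is smooth and radial, with $\Delta P_j>0$. Hence its radial derivative is positive for $\zeta\neq0$, and its Hessian at $0$ is positive definite. The substitution $y\mapsto1/y$ shows that $P_1(0)=P_3(0)$.

It follows that the critical set is the curve $\beta=\zeta=0$, $s=1$, and that the Hessian has nullity one along it. Every point of this curve represents $z\mapsto z^2$ up to rotations. On $\Rat_2$ the nullity is therefore $1+6-2=5$, which is the dimension of the orbit.
\end{proof}

To pass from the limit back to positive $\ep$ we linearize $\mathcal G$. For $\alpha$-harmonic maps of degree one, Gao and Zhu \cite{GZ} use a linearized balancing condition in a similar way.

\begin{prop}\label{prop unique}
Let $d\in\{0,1,2\}$ and $\ep_k\to0$. Suppose that $u_k$ and $u_k'$ are $\ep_k$-harmonic, and that both sequences converge in $C^3$ to elements of $\Rat_d$. Then $u_k$ and $u'_k$ lie in the same $\Gamma$-orbit for all large $k$.
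\end{prop}

\begin{proof}
Suppose that this fails along a subsequence. Both limits are critical for $F|_{\Rat_d}$, so they lie in one orbit by Lemma \ref{lem crit}. Replace $u'_k$ by an element of its orbit which is closest to $u_k$ in $L^2$. Then both sequences converge in $C^3$ to the same map $f$. Put
\[
V_k=\frac{u'_k-u_k}{\|u'_k-u_k\|_{L^2}} .
\]
The Euler--Lagrange equation reads $(1-\ep\Delta)\Delta u=-|\nabla u|^2u-\ep(u\cdot\Delta^2u)u$. Because $|u|=1$, the factor $u\cdot\Delta^2u$ is a polynomial in derivatives of $u$ of order at most three. Taking differences, we get
\begin{gather*}
(1-\ep_k\Delta)\Delta V_k=A_k+\ep_kB_k,\\
\|A_k\|_{W^{1,2}}\leqslant C\|V_k\|_{W^{2,2}},\qquad\|B_k\|_{L^2}\leqslant C\|V_k\|_{W^{3,2}} .
\end{gather*}
The operator $(1-\ep\Delta)^{-1}$ has norm at most one on $W^{1,2}$, and norm at most $C\ep^{-1/2}$ from $L^2$ to $W^{1,2}$. Hence
\[
\|V_k\|_{W^{3,2}}\leqslant C\|V_k\|_{W^{2,2}}+C\sqrt{\ep_k}\,\|V_k\|_{W^{3,2}} .
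\]
By interpolation $V_k$ is bounded in $W^{3,2}$. So a subsequence converges in $W^{2,2}$ to a Jacobi field $V$ along $f$ with $\|V\|_{L^2}=1$.

By \eqref{dE}, $V\in T_f\Rat_d$. From $\mathcal G(u_k)=\mathcal G(u_k')=0$ we obtain $d\mathcal G_f(V)=0$. Thus $V$ lies in the kernel of the Hessian of $F|_{\Rat_d}$, and by Lemma \ref{lem crit} it is tangent to the orbit of $f$. But the choice of $u'_k$ makes $V$ orthogonal in $L^2$ to this orbit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rigid}]
For $d=0$ let $w_\ep$ be a constant map, and for $d=1$ let it be the identity. For $d=2$ let $w_\ep$ minimize $E_\ep$ among the maps of degree two with $w(e^{i\phi}z)=e^{2i\phi}w(z)$ for all $\phi$. A minimizer exists because $W^{2,2}$ embeds compactly into $C^0$, and it is $\ep$-harmonic by the principle of symmetric criticality \cite{Pal}. In each case $E_\ep(w_\ep)\leqslant4\pi d+C\ep$. By Theorem \ref{thm alt} and Lemma \ref{lem crit}, $w_\ep$ approaches the orbit of $z^d$ in $C^3$ as $\ep\to0$.

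If the theorem were false, there would be $\ep_k\to0$ and $\ep_k$-harmonic maps $u_k$ of degree $d$ which satisfy \eqref{hyp} and do not lie in the orbit of $w_{\ep_k}$. Since $\theta<1$, no subsequence satisfies (ii) of Theorem \ref{thm alt}. So a subsequence satisfies (i), and this contradicts Proposition \ref{prop unique}.
\end{proof}

\section{Optimality of the threshold}\label{sec sharp}
We identify domain and target with $\hat\C=\C\cup\{\infty\}$, and again write $n=d+1$. A map with $u(\bar z)=\overline{u(z)}$ sends the great circle $\hat\R=\R\cup\{\infty\}$ to itself. Consider the class
\[
\mathcal C_d=\big\{u\in W^{2,2}(S^2,S^2):\ u(\bar z)=\overline{u(z)},\ \deg u=d,\ \deg(u|_{\hat\R})=-(d+2)\big\}.
\]

\begin{prop}\label{prop upper}
The class $\mathcal C_d$ is not empty, and as $\ep\to0$,
\[
\inf_{\mathcal C_d}E_\ep\leqslant4\pi(d+2)+2\gamma_d\sqrt\ep+o(\sqrt\ep).
\]
\end{prop}

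\begin{proof}
Fix $\delta\in(0,\frac12)$ and distinct real numbers $p_1,\dots,p_n\in[-\delta,\delta]$. With $Q$ as in \eqref{def Q}, put $a=\sqrt{n/Q}$ and $b=1/\sqrt Q$. Both are constant multiples of $t:=\ep^{1/4}$. Let $u$ be the map represented by
\[
w(z)=\sum_{j=1}^n\frac a{z-p_j}-b\bar z .
\]
The function $1/w$ is smooth near each $p_j$ and near $\infty$, so $u$ is smooth. The value $\infty$ has $n$ positively oriented preimages and one negatively oriented preimage, so $\deg u=d$. On each of the $n+1$ components of $\R\setminus\{p_1,\dots,p_n\}$, the function $w$ decreases from $+\infty$ to $-\infty$. Hence $u\in\mathcal C_d$.

We first estimate the Dirichlet energy. Put $\kappa=2nab/(1-\delta)$. For $|z|\geqslant1$,
\[
|w|^2\geqslant b^2|z|^2-2ab\sum_j\re\frac z{z-p_j}\geqslant b^2|z|^2-\kappa .
\]
Splitting the integral at $|z|=1$, we obtain for small $\ep$
\[
\|\Psi\|_{L^2}^2=\int_\C\frac{8|w_{\bar z}|^2}{(1+|w|^2)^2}\,dA_\C\leqslant8\pi b^2+\frac{8\pi}{1-\kappa+b^2}=8\pi+8\pi\kappa+O(\ep).
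\]
Since $16\pi nab=\gamma_d\sqrt\ep$, this says that
\begin{equation}\label{up1}
E(u)\leqslant4\pi(d+2)+\frac{\gamma_d\sqrt\ep}{1-\delta}+O(\ep).
\end{equation}

Next we estimate $F(u)=\frac18\int_\C(1+|z|^2)^2|\Delta_\C u|^2\,dA_\C$. The same formula holds in the coordinate $1/z$. Away from fixed neighbourhoods of the poles, $w=O(t)$ in $C^2$, so this region contributes $O(t^2)$. Near a pole we use the coordinate $\zeta=z-p_j$ or $\zeta=1/z$. Then $w$ equals $a/\zeta$ or $-b/\bar\zeta$ respectively, up to a smooth term which is $O(t)$ in $C^2$. As $w$ is a harmonic function,
\[
|\Delta_\C u|\leqslant\frac{8(|w_\zeta|^2+|w_{\bar\zeta}|^2)+16|w||w_\zeta||w_{\bar\zeta}|}{(1+|w|^2)^2}\leqslant\frac{Ct^2}{(t^2+|\zeta|^2)^2}.
\]
After the substitution $\zeta=ay$ or $\zeta=by$, the map converges in $C^2_{loc}$ to $1/y$ or $-1/\bar y$. Each of these limits $U$ has $\int|\Delta_\C U|^2=64\pi/3$. Dominated convergence gives
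\begin{equation}\label{up2}
\ep F(u)=(1+o(1))\frac{8\pi}3\ep\Big(\frac1{b^2}+\sum_j\frac{(1+p_j^2)^2}{a^2}\Big)\leqslant\big((1+\delta^2)^2+o(1)\big)\gamma_d\sqrt\ep .
\end{equation}
We add \eqref{up1} and \eqref{up2}, let $\ep\to0$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Within the reflection symmetric maps, $\mathcal C_d$ is open and closed with respect to uniform convergence. So $E_\ep$ has a minimizer $u_\ep$ in $\mathcal C_d$, which is $\ep$-harmonic by symmetric criticality \cite{Pal}.

We bound its energy from below by counting preimages; a similar count is used for unit vector fields on prisms in \cite{MRZ}. Let $\mathbb H$ be the upper half plane, and let $y\notin\hat\R$ be a regular value of $u_\ep$. By symmetry $\bar y$ is a regular value too. The local degrees of $u_\ep|_{\mathbb H}$ at $y$ and at $\bar y$ differ by $\pm\deg(u_\ep|_{\hat\R})$. So $y$ and $\bar y$ together have at least $d+2$ preimages in $\mathbb H$. By symmetry, $y$ has at least $d+2$ preimages in $S^2$. The area formula gives
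\[
E(u_\ep)\geqslant\int_{S^2}|J|\,dA\geqslant4\pi(d+2).
\]

Now let $\ep_k\to0$ be arbitrary. By Proposition \ref{prop upper}, the maps $u_{\ep_k}$ satisfy \eqref{standing}, and the last inequality excludes case (A). By Propositions \ref{prop lower} and \ref{prop upper}, equality up to $o(\sqrt\ep)$ holds along a subsequence in \eqref{low2}, and hence also in \eqref{low1}. Since the sequence was arbitrary, both expansions hold as $\ep\to0$.
\end{proof}

\end{document}
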